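\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Conventions}
\newtheorem*{nonumbering}{Theorem}

\begin{document}

\title{Algebraic cycles and Todorov fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hessian of a general cubic fourfold $X$ determines two double covers: a Calabi--Yau fourfold, and a fourfold of general type analogous to a Todorov surface. We identify their anti--invariant $0$--cycles with the symmetric and the antisymmetric products of $1$--cycles on $X$. It follows that Voisin's conjecture for $X$ is equivalent to Bloch's conjecture for one involution, and that it suffices to test it on triples of concurrent coplanar lines. For very general $X$, either statement implies Voisin's conjecture for all $K3$ surfaces of infinitely many degrees. The conjecture itself is not proven here.
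\end{abstract}

\maketitle

\section{Intro}

For a surface with a single holomorphic $2$--form, the Bloch--Beilinson conjectures predict that products of $0$--cycles commute:

\begin{conjecture}[Voisin \cite{V9}]\label{conj}
Let $S$ be a smooth projective complex surface with $p_g=1$ and $q=0$. Then $a\times b=b\times a$ in $A_0(S\times S)$ for all $a,b\in A_0^{hom}(S)$.
\end{conjecture}

This is known for special families of $K3$ surfaces \cite{V9}, \cite{La2}, \cite{BL}, and for several families of Todorov surfaces \cite{La2}, \cite{La}, \cite{Za}. A Todorov surface is a double cover of a nodal $K3$ surface, and the main step in \cite{La} is to prove that the covering involution acts trivially on $0$--cycles. We know of no published proof of Conjecture \ref{conj} for the very general $K3$ surface of any degree.

Infinitely many of these degrees are governed by a single family, that of cubic fourfolds (Corollary \ref{k3}). For cubics, the conjecture takes the following form:

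\begin{conjecture}\label{conjX}
Let $X\subset\PP^5$ be a smooth cubic fourfold. Then $a\times b=b\times a$ in $A_2(X\times X)$ for all $a,b\in A_1^{hom}(X)$.
\end{conjecture}

This note falls short of proving Conjecture \ref{conjX}. What we do prove is a geometric description of the group that should vanish. Let $G\subset A_2(X\times X)$ be spanned by the products $a\times b$ with $a,b\in A_1^{hom}(X)$, and let $G=G^+\oplus G^-$ be its decomposition under the exchange of the factors. The conjecture says that $G^-=0$.

Let $H\subset\PP^5$ be the Hessian of $X$. We construct smooth projective fourfolds $Z_+$ and $Z_-$, which are birationally double covers of $X$ and of $H$ (Definition \ref{covers}). The main result is as follows:

\begin{nonumbering}[=Theorem \ref{main}]
For every smooth cubic fourfold $X$, there are isomorphisms
\[ G^+\cong A_0(Z_+)^-\ ,\qquad G^-\cong A_0(Z_-)^-\ , \]
induced by correspondences. Here $A_0(Z_\pm)^-$ is the anti--invariant part for the covering involution.
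\end{nonumbering}

For general $X$, the fourfold $Z_+$ is birational to a Calabi--Yau variety. The fourfold $Z_-$ is of general type and has $p_g=1$. It covers the Calabi--Yau variety $H$, and is branched along a divisor and along the nodal locus of $H$. For this reason we call it a \emph{Todorov fourfold}. The four--dimensional analogue of the main step of \cite{La} is thus equivalent to Voisin's conjecture for the cubic. The proof also provides a test in terms of lines. For a line $\ell\subset X$, we write $\ell^0=\ell-\frac13h^3$, where $h$ is the hyperplane class.

\begin{nonumbering}[=Corollary \ref{equiv}]
For a general cubic fourfold $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] Conjecture \ref{conjX} is true for $X$;
\item[(ii)] the covering involution acts trivially on $A_0(Z_-)$;
\item[(iii)] whenever a plane cuts $X$ in three concurrent lines $\ell_1,\ell_2,\ell_3$, one has $\ell_1^0\times\ell_2^0=\ell_2^0\times\ell_1^0$.
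\end{enumerate}
\end{nonumbering}

The branch divisor of $Z_-$ is a cubic section of a symmetric determinantal hypersurface. When the branch divisor is a hyperplane section instead, we prove the analogue of (ii) in every even dimension (Corollary \ref{linear}).

The idea of the proof is that the cubic tenfold $F(x)+F(y)=0$, where $F$ is the equation of $X$, has two descriptions. The join construction of Katsura--Shioda \cite{KS} relates it to $X\times X$. Projection from the antidiagonal turns it into a quadric bundle with discriminant $X\cup H$. The exchange of $x$ and $y$ preserves the rulings of the singular fibres over $X$, and interchanges them over $H$. Our treatment of quadric bundles follows Beauville's \cite{Be} (cf.\ also \cite{NS}, \cite{Vi}, \cite{Bo}).

\begin{convention}
Varieties are defined over $\C$. We write $A_j(Y)$ for the Chow group of $j$--cycles with rational coefficients, and $A_j^{hom}(Y)$ for its homologically trivial part. By Rojtman's theorem \cite{R}, nothing is lost in Conjecture \ref{conj} by using rational coefficients.

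For $Y$ smooth and projective, $A_0(Y)$ is a birational invariant, and is spanned by the points of any dense open subset. Projective spaces and bundles parametrize lines. We write $\LL$ for the Lefschetz motive.
\end{convention}

\section{Todorov fourfolds}

This section introduces the two double covers, and describes their singularities when the cubic is general.

Let $V=\C^6$ and $\PP=\PP(V)$, and let $X=\{F=0\}\subset\PP$ be a smooth cubic. We also write $F$ for the symmetric trilinear form with $F(a,a,a)=F(a)$. Smoothness means that
\begin{equation}\label{smooth}
F(a,a,\cdot)\neq0\quad\hbox{for all }a\neq0\ .
\end{equation}
For $u\neq 0$, let $q_u=F(u,\cdot,\cdot)$ be the polar quadratic form, and let $K_u$ be its kernel. By (\ref{smooth}), we have $u\notin K_u$. The \emph{Hessian} is the sextic $H=\{\det q_u=0\}$. It is the ramification locus of the finite morphism $a\mapsto F(a,a,\cdot)$, so $H\neq\PP$.

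Consider the quadratic form on $\C\oplus V$ given by
\begin{equation}\label{Qu}
Q_u(t,v)=F(u)\,t^2+3\,q_u(v)\ .
\end{equation}
It has rank $6$ exactly on the disjoint union of
\[ X^\circ=X\setminus H\qquad\hbox{and}\qquad H^\circ=\{u\in H\setminus X\ \vert\ \rk q_u=5\}\ . \]
At these points, the quadric $\{Q_u=0\}\subset\PP^6$ is a cone over a smooth quadric fourfold. It therefore has two families of $3$--planes, which we call its rulings.

\begin{definition}\label{covers}
The rulings define \'etale double covers of $X^\circ$ and of $H^\circ$. We denote by $Z_+$ and $Z_-$ smooth projective compactifications of these covers (possibly disconnected), to which the maps to $\PP$ and the covering involutions $\iota$ extend.
\end{definition}

We say that $X$ is \emph{Hessian--general} if for every $u\neq 0$ the linear map
\[ \mu_u\colon\ \C u^2\oplus\Sym^2K_u\ \to\ V^\ast\ ,\qquad ab\mapsto F(a,b,\cdot) \]
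is injective. In particular, this forces $\dim K_u\le2$. The singularities of the general Hessian are known \cite{AR}, \cite{BFP}. We also need their position with respect to $X$, so we give the dimension count.

\begin{lemma}
A general cubic fourfold is Hessian--general.
\end{lemma}

\begin{proof}
Regard $F$ as a linear form on $\Sym^3V$. Suppose $K_u$ contains a subspace $K$ of dimension $3$. Then $F$ vanishes on $u\cdot K\cdot V$, which has dimension $15$. The pairs $([u],K)$ depend on $14$ parameters, so this does not happen for general $F$.

We may thus assume that $\dim K_u\le 2$ for all $u$. Let $\alpha u^2+\kappa$ be a non--zero element of $\ker\mu_u$. If $\kappa=w^2$ with $w\in K_u$, then $a=\sqrt\alpha\,u+w$ contradicts (\ref{smooth}). Hence $\kappa=w_1w_2$, with $u,w_1,w_2$ independent. Then $F$ vanishes on the cubic part of the ideal
\[ (uw_1,\ uw_2,\ \alpha u^2+w_1w_2)\ . \]
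Complete $u,w_1,w_2$ to a basis of $V$. Multiplying the generators by the three new vectors gives $9$ independent cubics. In the variables $u,w_1,w_2$, the ideal contains the $7$ monomials that are not cubes, and also $u^3$ if $\alpha\ne0$. This makes $16$ conditions on $F$ for $15$ parameters if $\alpha=0$, and $17$ conditions for $16$ parameters if $\alpha\neq0$. Neither case occurs for general $F$.
\end{proof}

\begin{proposition}\label{geom}
Let $X$ be Hessian--general. Let $\bar Z_+\to X$ and $\bar Z_-\to H$ be the finite normal double covers birational to $Z_+$ and $Z_-$. Both $\bar Z_+$ and $\bar Z_-$ are irreducible, with terminal singularities. The canonical class of $\bar Z_+$ is trivial, and that of $\bar Z_-$ is ample.
\end{proposition}

\begin{proof}
Let $u_0\in H$, and let $k=\dim K_{u_0}\in\{1,2\}$. In an analytic neighbourhood of $u_0$, the form $q_u$ is the sum of a non--degenerate form and of a symmetric $k\times k$ matrix $(b_{ij}(u))$ vanishing at $u_0$. The differentials of the $b_{ij}$ at $u_0$ are the forms $F(w_i,w_j,\cdot)$, for a basis $(w_i)$ of $K_{u_0}$. Since $\mu_{u_0}$ is injective, the $b_{ij}$ with $i\le j$, together with $F$ if $u_0\in X$, are part of a system of local coordinates.

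Thus $H$ is smooth where $k=1$, and has transversal $A_1$--singularities along the surface $\Sigma$ where $k=2$. In particular $H$ is normal and irreducible, and $X$ meets $H\setminus\Sigma$ transversally.

The cover $\bar Z_+$ is given by $y^2=\det q_u$. It is branched along a reduced sextic section of $X$, so it is irreducible with trivial canonical class. It is singular only over the curve $X\cap\Sigma$, with transversal singularity $y^2=b_{11}b_{22}-b_{12}^2$. This is terminal.

The cover $\bar Z_-$ is locally obtained by adjoining $\sqrt F$ if $k=1$, and $\sqrt{Fb_{11}}$ if $k=2$. In the second case, write $(b_{11},b_{12},b_{22})=(s^2,st,t^2)$. One sees that $\bar Z_-$ is smooth over $\Sigma\setminus X$. Over $\Sigma\cap X$, write moreover $F=z^2$. The transversal singularity is then $\C^3_{s,t,z}/\pm1$, which is terminal. The divisorial part of the branch locus is $X\cap H$, so $\bar Z_-$ is irreducible. As $K_H=0$, its canonical class is the pull--back of $\frac32h$.
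\end{proof}

\section{Main result}

In this section we deduce the main result from a statement about quadric bundles (Proposition \ref{key}), which is proven in section \ref{seckey}.

\begin{theorem}\label{main}
For every smooth cubic fourfold $X$, there are isomorphisms
\[ G^+\cong A_0(Z_+)^-\ ,\qquad G^-\cong A_0(Z_-)^-\ . \]
These isomorphisms and their inverses are induced by correspondences.
\end{theorem}

Both sides will be compared with the smooth cubic tenfold
\[ W=\{F(x)+F(y)=0\}\ \subset\ \PP(V\oplus V)\ . \]
It carries the involution $\sigma(x,y)=(y,x)$. By the weak Lefschetz theorem, $A_3^{hom}(W)$ consists of the classes of degree zero.

\subsection{The join}

For a smooth cubic $Y$ of dimension $n$, let $M_Y$ be the motive defined by the projector
\[ \pi=\Delta_Y-\tfrac13\sum_{i=0}^nh^i\times h^{n-i}\ . \]
This projector kills the powers of $h$. Any $\gamma\in A_\ast(Y\times Y)$ differs from $(\pi\times\pi)_\ast\gamma$ by a sum of classes $a\times h^i$ and $h^i\times a$.

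Let $\hat X=\{F(x)=x_6^3\}\subset\PP^6$. This is a smooth cubic fivefold.

\begin{lemma}\label{small}
We have $A_2(M_X\otimes M_X)=G$ and $A_3(M_{\hat X}\otimes M_{\hat X})=0$.
\end{lemma}

\begin{proof}
An effective Chow motive $M$ over $\C$ with $A_i(M)=0$ for $i<c$ is a direct summand of $h(T)\otimes\LL^c$, for some smooth projective $T$. This is the Bloch--Srinivas argument \cite{BS}, in the form of \cite[Theorem 2.1]{Vi2}.

It applies to $M_X$ with $c=1$, because $A_0(X)=\QQ$. Since $A_0(T\times T)$ is spanned by products of points, $A_2(M_X\otimes M_X)$ is spanned by products of elements of $A_1(M_X)=A_1^{hom}(X)$.

It applies to $M_{\hat X}$ with $c=2$, because $A_0(\hat X)=A_1(\hat X)=\QQ$ \cite{Pa}, \cite{ELV}. So $A_3(M_{\hat X}\otimes M_{\hat X})$ is a summand of $A_{-1}(T\times T)=0$.
\end{proof}

Let $X_1,X_2\subset W$ be the two copies of $X$ cut out by $y=0$ and by $x=0$. Their join is $J=\{F(x)=F(y)=0\}$. Let $\beta\colon\wt W\to W$ be the blow--up of $X_1\sqcup X_2$. In the $\PP^1$--bundle $\PP(\OO(-1,0)\oplus\OO(0,-1))$ over $\PP\times\PP$, the variety $\wt W$ is given by
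\begin{equation}\label{Wt}
s^3F(x)+t^3F(y)=0\ .
\end{equation}
The exceptional divisors are $E_1=\{t=0\}\cong X\times\PP$ and $E_2=\{s=0\}\cong\PP\times X$. The strict transform $i\colon\wt J\hookrightarrow\wt W$ of $J$ is a $\PP^1$--bundle $p\colon\wt J\to X\times X$. We define
\[ \begin{split}
j&=\beta_\ast i_\ast p^\ast\colon\ A_2(X\times X)\to A_3(W)\ ,\\
\rho&=(\pi\times\pi)_\ast p_\ast i^\ast\beta^\ast\colon\ A_3(W)\to G\ .
\end{split} \]
Both maps intertwine $\sigma$ with the exchange of the factors of $X\times X$. The class $j(a\times b)$ is the ruled join of $a$ and $b$, and has degree $\deg a\cdot\deg b$.

\begin{proposition}\label{join}
The map $j$ induces an isomorphism $G\cong A_3^{hom}(W)$, with inverse $-\frac13\rho$.
\end{proposition}

\begin{proof}
We start with surjectivity. Let $\Phi=\{F=1\}\subset V$. This is the complement of a hyperplane section in $\hat X$. By Lemma \ref{small}, the group $A_3(\hat X\times\hat X)$ is spanned by classes $a\times h^i$ and $h^i\times a$, where $i\ge2$ for dimension reasons. These classes vanish on $\Phi\times\Phi$, so $A_3(\Phi\times\Phi)=0$. The morphism
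\[ \Phi\times\Phi\to W\setminus J\ ,\qquad (x,y)\mapsto[x:-y] \]
is finite and surjective. Hence $A_3(W\setminus J)=0$, and $A_3(W)$ is a quotient of $A_3(\wt J)$.

The group $A_3(\wt J)$ is the sum of $p^\ast A_2(X\times X)$ and of the classes supported on the section $\wt J\cap E_1$. This section maps to the linear section $X_1$ of $W$, and $A_3(X_1)=\QQ h$. It follows that
\[ A_3(W)=j\bigl(A_2(X\times X)\bigr)+\QQ h^7\ . \]
Let $\Lambda\subset\PP$ be a general linear subspace of positive dimension. The join of a cycle $a$ on $X_1$ with $X_2\cap\Lambda$ is the intersection of $W$ with the join of $a$ and $\Lambda$ in $\PP^{11}$. So $j(a\times h^i)$ is a multiple of $h^7$, and likewise for $j(h^i\times a)$. By Lemma \ref{small}, we find $A_3(W)=j(G)+\QQ h^7$. Since $j(G)$ has degree zero, it equals $A_3^{hom}(W)$.

Next, let $\gamma\in G$. By (\ref{Wt}), the divisor of $F(x)$ on $\wt W$ is $\wt J+3E_1$. Therefore $\wt J$ has degree $-3$ on the fibres of $p$, and
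\[ p_\ast i^\ast i_\ast p^\ast\gamma=-3\gamma\ . \]
The class $\beta^\ast j(\gamma)$ differs from $i_\ast p^\ast\gamma$ by a class supported on $E_1\sqcup E_2$. The divisor $\wt J$ meets $E_1\cong X\times\PP$ transversally, along $X\times X$. Thus $p_\ast i^\ast$ sends a class supported on $E_1$ to a sum of classes $a\times h^k$, and these are killed by $\pi\times\pi$. The same holds for $E_2$. We conclude that $\rho j(\gamma)=-3\gamma$.
\end{proof}

\subsection{The projection from the antidiagonal}

Let $B$ be a smooth projective variety, and let $\EE$ be a vector bundle of rank $2r+1$ on $B$, with $r\ge1$. Let $f\colon\Qq\to B$ be a flat family of quadrics in $\PP(\EE)$, with smooth total space, and let $\xi=c_1(\OO_{\PP(\EE)}(1))$.

Let $D\subset B$ be the locus where the quadric has rank exactly $2r$. The two rulings by $r$--planes define an \'etale double cover $\wt D\to D$. Let $Z$ be a smooth projective compactification of $\wt D$, to which the map to $B$ and the involution $\iota$ extend. For $z\in\wt D$, we write $\Lambda_z$ for the class of an $r$--plane in the ruling $z$. It does not depend on the plane, since a ruling is a rational variety.

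\begin{proposition}\label{key}
There is a correspondence $\Theta$ from $Z$ to $\Qq$ with the following properties:
\begin{enumerate}
\item[(i)] $\Theta_\ast(z)=\Lambda_z-\Lambda_{\iota z}$ for all $z\in\wt D$;
\item[(ii)] $\Theta^\ast\Theta_\ast=4(-1)^r(1-\iota_\ast)$ on $A_0(Z)$;
\item[(iii)] $A_r(\Qq)$ is spanned by $\Theta_\ast\bigl(A_0(Z)^-\bigr)$ and by classes $\xi^k\cdot f^\ast\alpha$, with $\alpha\in A_\ast(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Put $x=u+v$ and $y=u-v$. Then $\sigma(u,v)=(u,-v)$, and the equation of $W$ becomes
\[ F(u)+3F(u,v,v)=0\ . \]
In particular, $W$ contains $\Pi=\{u=0\}\cong\PP^5$. Let $b\colon\Qq\to W$ be the blow--up of $\Pi$. Substituting $tu$ for $u$ and dividing by $t$, we see that
\[ \Qq\ \subset\ \PP\bigl(\OO_\PP(-1)\oplus V\otimes\OO_\PP\bigr) \]
is the family of quadrics $\{Q_u=0\}$ of (\ref{Qu}). It is flat because $q_u\neq0$, and its total space is smooth. Proposition \ref{key} applies, with $r=3$, $\xi=b^\ast h$ and $Z=Z_+\sqcup Z_-$. We claim that
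\begin{equation}\label{iso}
b_\ast\Theta_\ast\colon\ A_0(Z_+)^-\oplus A_0(Z_-)^-\ \to\ A_3^{hom}(W)
\end{equation}
is an isomorphism. By (i), the image does consist of classes of degree zero.

Let $E$ be the exceptional divisor of $b$. As $f^\ast h=\xi-E$, the push--forward to $A_3(W)$ of a monomial in $\xi$ and $f^\ast h$ is a combination of $h^7$ and of a $3$--plane in $\Pi$. Three times such a $3$--plane is the pull--back to $W$ of the class of a $4$--plane of $\Pi$ in $\PP^{11}$, so it equals $h^7$. By (iii), the group $A_3(W)$ is spanned by $h^7$ and the image of (\ref{iso}). This proves surjectivity.

By the blow--up formula, $\ker b_\ast$ injects into cohomology, and $H^6(\Qq,\QQ)$ is spanned by monomials in $\xi$ and $f^\ast h$. These monomials have degree zero on $\Lambda_z-\Lambda_{\iota z}$. So the image of $\Theta_\ast$ is homologically trivial, and $b_\ast$ is injective on it. By (ii), the map $\Theta_\ast$ is injective on $A_0(Z)^-$. This proves the claim.

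It remains to compute the action of $\sigma$. It preserves each fibre of $f$, and acts on it by $(t,v)\mapsto(t,-v)$. An isometry of a non--degenerate form of even rank preserves the two rulings if its determinant is $1$, and interchanges them otherwise.

For $u\in X^\circ$, the non--degenerate quotient of $Q_u$ is $V$, on which $\sigma$ has determinant $(-1)^6=1$. For $u\in H^\circ$, it is $\C\oplus V/K_u$, on which $\sigma$ has determinant $(-1)^5=-1$. Hence (\ref{iso}) maps $A_0(Z_+)^-$ onto the $\sigma$--invariant part, and $A_0(Z_-)^-$ onto the $\sigma$--anti--invariant part. We conclude with Proposition \ref{join}.
\end{proof}

\subsection{Consequences}

We first complete the description of the two fourfolds.

\begin{corollary}\label{forms}
Let $X$ be Hessian--general. Then $h^{p,0}(Z_\pm)=0$ for $p=1,2,3$, and $h^{4,0}(Z_\pm)=1$. The involution $\iota$ acts trivially on the holomorphic forms of $Z_-$.
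\end{corollary}

\begin{proof}
The invariant forms are those of $X$, resp.\ of a resolution of $H$. The cubic has none in positive degree. The sextic $H$ has rational singularities, so it contributes exactly one form of positive degree, which is a $4$--form.

By the generalized Mumford theorem \cite{BS}, \cite{Vo}, the identity (ii) of Proposition \ref{key} also holds on holomorphic forms. Thus $H^{p,0}(Z_+\sqcup Z_-)^-$ is a quotient of $H^{p+3,3}(\Qq)$. For $p>0$ this space is $H^{p+3,3}(W)$, which vanishes for $p\neq4$, and has dimension $1$ for $p=4$ by Griffiths' residue description. By Proposition \ref{geom}, the fourfold $Z_+$ carries a non--zero $4$--form, which must be anti--invariant. So there are no further anti--invariant forms.
\end{proof}

In particular, the generalized Bloch conjecture predicts that $\iota$ acts trivially on $A_0(Z_-)$.

We now make the generators of $G^-$ explicit. A \emph{cyclic section} of $X$ is a smooth cubic surface $S=X\cap\PP(U)$, together with a decomposition $U=\C u\oplus P$ for which
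\[ F(su+w)=s^3F(u)+F(w)\qquad(s\in\C,\ w\in P)\ . \]
It has an automorphism $g(su+w)=\omega su+w$, where $\omega=e^{2\pi i/3}$. The plane spanned by $u$ and an inflectional tangent of the curve $X\cap\PP(P)$ cuts $S$ in three concurrent lines $\ell,g\ell,g^2\ell$. The nine flexes account for all $27$ lines of $S$.

\begin{proposition}\label{cyclic}
Let $X$ be a general cubic fourfold. Then $G^-$ is spanned by the classes
\[ \sum_{\ell\subset S}\Bigl(\ell^0\times(g\ell)^0-(g\ell)^0\times\ell^0\Bigr)\ , \]
where $S$ runs over the cyclic sections of $X$.
\end{proposition}

\begin{proof}
Let $I$ be the variety of triples $(F,[u],P)$, where $F$ is smooth, $F(u)\ne0$, $\rk q_u\ge5$, and $P\subset V$ is a subspace of dimension $3$ with
\[ F(u,u,P)=F(u,P,P)=0\ . \]
It is open in a vector bundle over the variety of pairs $([u],P)$ with $u\notin P$, so it is irreducible.

When $F(u)\neq0$, the space $u^\perp=\ker F(u,u,\cdot)$ has dimension $5$, and is a $q_u$--orthogonal complement of $u$. It contains an isotropic subspace $P$ of dimension $3$ if and only if $q_u$ is degenerate. Hence the image of $I$ is the set of pairs $(F,[u])$ with $u\in H^\circ$. The triples for which $F\vert_P$ is smooth form a non--empty open subset of $I$. So for general $F$, each point $u$ of a dense open subset of $H^\circ$ belongs to a cyclic section $(S,u,P)$.

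For such a section, consider the $3$--plane
\[ \Lambda=\bigl\{[a:-ga]\ \vert\ a\in U\setminus 0\bigr\}\ \subset\ W\ . \]
As $a-ga$ is a multiple of $u$, the strict transform of $\Lambda$ lies in the fibre of $\Qq$ over $u$. The plane $\sigma\Lambda$ belongs to the other ruling. By the proof of Theorem \ref{main}, the classes $\rho(\Lambda)-\rho(\sigma\Lambda)$ therefore span $G^-$.

The plane $\Lambda$ is disjoint from $X_1\sqcup X_2$, and $J$ cuts out the surface $S$ on it. Thus $\rho(\Lambda)=(\pi\times\pi)_\ast\Gamma_g$, where $\Gamma_g\subset S\times S$ is the graph of $g$. As $S$ is rational, we have
\[ \Gamma_g=S\times o+o\times S+\sum_ie_i^\vee\times ge_i\quad\hbox{in }A_2(S\times S)\ , \]
where $o$ is a point, and $(e_i)$ and $(e_i^\vee)$ are dual bases of $A_1(S)$. The projector $\pi$ kills $o$, $S$ and the hyperplane section of $S$. So only the terms coming from $K_S^\perp$ survive.

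The Weyl group $W(E_6)$ permutes the $27$ lines, and acts absolutely irreducibly on $K_S^\perp$. Hence $\sum_\ell\ell^0\otimes\ell^0$ is a non--zero multiple of the inverse of the intersection form on $K_S^\perp$. It follows that $\rho(\Lambda)$ is a non--zero multiple of $\sum_\ell\ell^0\times(g\ell)^0$. The class $\rho(\sigma\Lambda)$ is its transpose.
\end{proof}

\begin{corollary}\label{equiv}
For a general cubic fourfold $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] Conjecture \ref{conjX} is true for $X$;
\item[(ii)] $\iota$ acts trivially on $A_0(Z_-)$;
\item[(iii)] whenever a plane cuts $X$ in three concurrent lines $\ell_1,\ell_2,\ell_3$, one has $\ell_1^0\times\ell_2^0=\ell_2^0\times\ell_1^0$.
\end{enumerate}
Statements (i) and (ii) are equivalent for every smooth cubic fourfold.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives the equivalence of (i) and (ii). Statement (iii) is a special case of (i). Conversely, (iii) implies that each summand in Proposition \ref{cyclic} vanishes.
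\end{proof}

\section{Quadric bundles}\label{seckey}

This section contains the proof of Proposition \ref{key}. No assumption is needed on the fibres of rank less than $2r$, because of the following standard fact.

\begin{lemma}\label{quadric}
Let $Q\subset\PP^{2r}_K$ be a quadric of rank $s\ge1$ over a field $K$ of characteristic zero, and let $i\le r$. Then $A_i(Q)$ is spanned by the class of a linear section, unless $s=2r$ and $i=r$.
\end{lemma}

\begin{proof}
With rational coefficients, $A_i(Q)$ injects into $A_i(Q_{\bar K})$, so we may assume that $K$ is algebraically closed. A linear section has positive degree, so it suffices to show that $\dim A_i(Q)\le1$.

The quadric is a cone with vertex $\PP^{2r-s}$ over a smooth quadric $Q_0$ of dimension $s-2$ (empty if $s=1$). The complement of the vertex is a vector bundle of rank $2r-s+1$ over $Q_0$. For $i\le2r-s$, the group $A_i(Q)$ is therefore a quotient of $A_i(\PP^{2r-s})$. For larger $i$, it equals $A_{i-(2r-s+1)}(Q_0)$. This group has dimension at most $1$, except when $s$ is even and $i=2r-\frac s2$. As $i\le r$, this forces $s=2r$ and $i=r$.
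\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Smoothness of $\Qq$ at the vertex of a fibre of rank $2r$ means that the discriminant has non--zero differential at the corresponding point of $B$. So $D$ is smooth, of codimension one.

\smallskip\noindent
(i) The variety of $r$--planes in the fibres over $D$ is smooth and projective over $\wt D$, with rational homogeneous fibres. A power of a relatively ample class, divided by its degree, gives a relative $0$--cycle of degree one on it. Applying the universal $r$--plane, we obtain a cycle $\Lambda$ on $\wt D\times_B\Qq$ whose fibre at $z$ has class $\Lambda_z$. We let $\Theta$ be the closure of $\Lambda-(\iota\times\mathrm{id})_\ast\Lambda$ in $Z\times\Qq$. It is supported on $Z\times_B\Qq$, and satisfies (i).

\smallskip\noindent
(ii) It suffices to evaluate $\Theta^\ast\Theta_\ast$ on a point $z\in\wt D$. Let $u\in D$ be its image. Because of the support of $\Theta$, the refined intersection product \cite{F} represents $\Theta^\ast(\Lambda_z-\Lambda_{\iota z})$ by a cycle supported on $\{z,\iota z\}$. This cycle is anti--invariant, so it is of the form $c\,(z-\iota z)$.

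Choose a smooth curve germ $C\subset B$ transversal to $D$ at $u$. Then $\Qq_C=f^{-1}(C)$ is smooth of dimension $2r$. The cycle swept out by $\Theta$ over the branch of $\wt D$ through $z$ restricts to $\Lambda_z-\Lambda_{\iota z}$ on $\Qq_C$. By the projection formula,
\[ c=(\Lambda_z-\Lambda_{\iota z})^2\quad\hbox{on }\Qq_C\ . \]
The sum $\Lambda_z+\Lambda_{\iota z}$ is a linear section of the fibre $f^{-1}(u)$. So it has intersection number zero with both $\Lambda_z$ and $\Lambda_{\iota z}$, that is,
\[ \Lambda_z^2=\Lambda_{\iota z}^2=-\Lambda_z\cdot\Lambda_{\iota z}\ . \]
Take the cones over two disjoint $(r-1)$--planes of the smooth quadric of dimension $2r-2$. They meet only at the vertex. They do so transversally, since the tangent space to $\Qq_C$ at the vertex is that of $\PP(\EE_u)$. They belong to the same ruling if $r$ is even, and to opposite rulings if $r$ is odd. Hence $\Lambda_z^2=(-1)^r$, and $c=4(-1)^r$.

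\smallskip\noindent
(iii) Let $Y\subset\Qq$ be an irreducible subvariety of dimension $r$. We argue by induction on $d=\dim f(Y)$.

If $d>0$, the generic fibre of $Y\to f(Y)$ has dimension less than $r$. We apply Lemma \ref{quadric} over the function field of $f(Y)$. By localization, $Y$ is a multiple of a class $\xi^k\cdot f^\ast[f(Y)]$, up to cycles lying over a proper closed subset of $f(Y)$.

If $d=0$, Lemma \ref{quadric} applies again, unless $f(Y)$ is a point of $D$. In this last case, $A_r$ of the fibre is spanned by the linear section $\Lambda_z+\Lambda_{\iota z}$ and by
\[ \Lambda_z-\Lambda_{\iota z}=\tfrac12\Theta_\ast(z-\iota z)\ .\qedhere \]
\end{proof}

Proposition \ref{key} settles the analogue of Corollary \ref{equiv}(ii) in which the cubic $F(u)$ is replaced by a linear form.

\begin{corollary}\label{linear}
Let $k\ge4$ be even. Let $A(u)$ be a general symmetric $k\times k$ matrix of linear forms on $\PP^{k-1}$, and let $\lambda(u)$ be a general linear form. Let $Z$ be a smooth projective model of the double cover of $\{\det A=0\}$ defined by the rulings of the quadrics
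\[ \lambda(u)\,t^2+{}^tv\,A(u)\,v=0\ . \]
Then the covering involution acts trivially on $A_0(Z)$.
\end{corollary}

\begin{proof}
The total space $\Qq\subset\PP^{k-1}\times\PP^k$ of this flat family is given by $\sum u_iR_i(t,v)=0$. The $R_i$ are $k$ general members of a base--point--free system of quadrics, so they meet transversally in $2^k$ points. Hence $\Qq$ is smooth.

The projection $\Qq\to\PP^k$ is a $\PP^{k-2}$--bundle away from these points, and has fibre $\PP^{k-1}$ over each of them. The integral Chow groups of $\Qq$ are therefore finitely generated. Algebraically trivial cycles form a divisible group, so they vanish on $\Qq$.

The variety $Z$ is connected, since $\{\det A=0\}$ is irreducible and the cover is ramified along $\lambda=0$. Thus $A_0(Z)^-$ consists of algebraically trivial cycles, and is killed by $\Theta_\ast$. By Proposition \ref{key}(ii), it is zero.
\end{proof}

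For $k=4$, this is the double cover of a quartic symmetroid branched along a plane section and the ten nodes, that is, a Todorov surface with $K^2=2$.

\section{$K3$ surfaces}

This section relates Conjecture \ref{conjX} to Voisin's conjecture on $0$--cycles. Following Hassett \cite{Ha}, we call an even integer $d>6$ \emph{admissible} if it is not divisible by $4$, by $9$, or by any odd prime congruent to $2$ modulo $3$. The first admissible values are $14,26,38,42$.

\begin{corollary}\label{k3}
Assume that one of the statements of Corollary \ref{equiv} holds for the very general cubic fourfold. Then Conjecture \ref{conjX} is true for all smooth cubic fourfolds, and Conjecture \ref{conj} is true for all primitively polarized $K3$ surfaces of admissible degree.
\end{corollary}

\begin{proof}
In a smooth projective family, a relative cycle that vanishes on the very general fibre vanishes on every fibre \cite[Lemma 3.2]{Vo}. The group $A_1^{hom}(X)$ is spanned by the classes $\ell^0$ \cite{Pa}. The first assertion follows by applying this principle to $\ell_1^0\times\ell_2^0-\ell_2^0\times\ell_1^0$, over the irreducible variety of triples $(X,\ell_1,\ell_2)$.

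Let $S$ be a very general $K3$ surface of admissible degree. By \cite{Ha}, it is Hodge--theoretically associated to a smooth cubic fourfold $X$. By \cite[Theorem 0.4]{Bu}, together with the invariance of the motive of a $K3$ surface under isogeny \cite{Hu}, the transcendental part of the motive of $X$ is isomorphic to $t_2(S)\otimes\LL$. In particular, a correspondence $\Gamma$ maps $A_1^{hom}(X)$ onto $A_0^{hom}(S)$. Applying $\Gamma\times\Gamma$ to the equality $a\times b=b\times a$ proves Conjecture \ref{conj} for $S$. The specialization principle, applied to $K3$ surfaces with four marked points, extends this to all $K3$ surfaces of the same degree.
\end{proof}

Voisin's conjecture is also stated for Calabi--Yau varieties of higher dimension \cite{V9}. For $Z_+$, it follows from the same hypothesis.

\begin{corollary}
Let $X$ be Hessian--general, and assume that $\iota$ acts trivially on $A_0(Z_-)$. Then $z\times z'=z'\times z$ in $A_0(Z_+\times Z_+)$ for all $z,z'\in A_0^{hom}(Z_+)$.
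\end{corollary}

\begin{proof}
The invariant part of $A_0(Z_+)$ is $A_0(X)=\QQ$, so $A_0^{hom}(Z_+)=A_0(Z_+)^-$. By Theorem \ref{main}, this group is the image of $G^+$ under a correspondence, and $G^-=0$. The latter implies that a product of four elements of $A_1^{hom}(X)$ is invariant under all permutations of the factors. Hence $\gamma\times\gamma'=\gamma'\times\gamma$ for all $\gamma,\gamma'\in G^+$.
\end{proof}

\section{Speculation}

We close with two comments on what remains to be done.

\begin{remark}
The construction of $Z_-$ still makes sense when the symmetric matrix and the cubic are chosen independently. The anti--invariant $0$--cycles are then related, by Proposition \ref{key}, to the cubic tenfold $F(u)+{}^tv\,A(u)\,v=0$. These tenfolds form a linear system, which suggests trying the method of spread \cite{Vo}, as in \cite{La}.

The missing input is cohomological. For a Todorov surface, the Lefschetz $(1,1)$ theorem shows that the anti--invariant part of $H^2$ is supported on a divisor. For a Todorov fourfold, the corresponding statement about $H^4$ is a case of the generalized Hodge conjecture, which we have not been able to prove.
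\end{remark}

\begin{remark}
The recent preprint \cite{OAI} on Bloch's conjecture for surfaces with $p_g=0$ obtains rational equivalences from virtual classes on Quot schemes, without using a family. Corollary \ref{equiv} places Voisin's conjecture in a similar setting: it asks for the vanishing of the $0$--cycles on a part of a variety of general type that carries no holomorphic forms. We do not know whether such methods can be extended to dimension four.
\end{remark}

\end{document}
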